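\documentclass{amsart}

\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bb}{\mathbb}
\newcommand{\fr}{\mathfrak}
\newcommand{\ca}{\mathcal}
\newcommand{\tR}{\mathfrak{t}^*_{\mathbb{R}}}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ind}{Ind}

\title[$K$-types of generic representations]
 {On the $K$-types of generic representations of real reductive groups
 and their heights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

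\begin{abstract}
Vogan attached to each $K$-type of a real reductive group a dominant weight,
 and through it an integer called the height.
We determine the weights, and hence the heights, that occur in an arbitrary
 irreducible generic representation of a quasi-split linear group.
They form an explicit set of lattice and half-lattice points in a cone.
In particular, Vogan's conjecture on heights in principal series extends to
 all quasi-split linear groups and to all inducing characters.
For generic discrete series and their limits, we determine the set of
 $K$-types itself.
The proof combines a deformation of the continuous parameter with
 line subbundles of the normal bundle of a closed orbit in the flag variety.
\end{abstract}

\maketitle

\section{Introduction}
The subject of this article is the set of $K$-types
 of a generic representation of a real reductive group.

Let $G$ be an open subgroup of the group of real points of a connected
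 reductive algebraic group over $\bb{R}$.
Let $K$ be the maximal compact subgroup defined by a Cartan involution
 $\theta$, and let $\fr{g}=\fr{k}\oplus\fr{p}$ be the complexified
 Cartan decomposition.
An irreducible $(\fr{g},K)$-module is called \emph{generic} if its associated
 variety contains a regular nilpotent element of $\fr{g}$.
Such modules exist exactly when $G$ is quasi-split, and they are the modules
 that have a Whittaker model \cite{Ko}, \cite{Vo78}.

Vogan \cite{Vo21} lists as a basic problem the description of the set of
 $K$-types that occur in an irreducible module $\pi$.
For standard modules the multiplicities are given by Blattner's formula
 \cite{HS} and its generalizations \cite{KV}, \cite{Vo07}.
These are alternating sums, and they do not show directly
 which multiplicities vanish.
In \cite{Vo81}, Vogan attached to a $K$-type $\tau$ a dominant weight
 $\lambda(\tau)$, which is the discrete part of the Langlands parameter of
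 the modules with lowest $K$-type $\tau$.
The integer $\langle\lambda(\tau),2\rho^\vee\rangle$ is the \emph{height} of
 $\tau$, where $2\rho^\vee$ is the sum of the positive coroots.
The problem that we solve for generic $\pi$ is to determine the set
\[
\Lambda(\pi):=\{\lambda(\tau):\tau\text{ occurs in }\pi|_K\},
\]
 and with it the set of heights in $\pi$.

If $G$ is a complex group, a generic module is a principal series.
The answer is then the classical description of the dominant weights of a
 finite-dimensional representation.
For real groups, Vogan conjectured that the heights in a principal series
 induced from a fine character depend only on the central character
 (see \cite[Conjecture 1.0.3]{Zh}).
Zhao recently proved the following form of the conjecture.

\begin{fact}[\cite{Zh}]
\label{zhao}
Let $G$ be $SL(n,\bb{R})$, $Sp(2n,\bb{R})$, a quasi-split $SU(p,q)$ or
 $SO_0(p,q)$, or one of the six connected quasi-split exceptional groups
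 specified in \cite{Zh}.
Let $MAN$ be a minimal parabolic subgroup.
If two characters of $M$ are trivial on its identity component and agree on
 the center of $G$, then the corresponding principal series
 have the same set of heights.
\end{fact}

Zhao's argument in fact works with the individual weights $\lambda(\tau)$.
It reduces the question to the $K$-types attached to one Weyl chamber
 and then treats the groups one at a time.

Our main result, Theorem~\ref{main}, covers every irreducible generic module
 $\pi$ of every $G$.
It states that $\Lambda(\pi)$ has a least element $\lambda_\pi$
 in the dominance order and that
\begin{align}
\label{intromain}
\Lambda(\pi)=\{\lambda\in\ca{P}(\Xi(\pi)):\lambda\geq\lambda_\pi\}.
\end{align}
Here $\Xi(\pi)$ is a coset of a lattice, determined by the central character.
The set $\ca{P}(\Xi)$ consists of the dominant weights $\lambda$ such that
 $\lambda-\frac12\sum_{\alpha\in N}\alpha\in\Xi$ for some set $N$
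 of imaginary simple roots orthogonal to $\lambda$.
Thus \eqref{intromain} computes the sets compared in Fact~\ref{zhao}, and it
 extends that comparison to spin groups, to disconnected groups, and to
 arbitrary characters of $M$ (Corollary~\ref{vogan}).
For a generic discrete series or limit of discrete series we obtain more.
Its $K$-types are exactly the dominant weights of $\fr{k}$ that are obtained
 from the lowest $K$-type by adding simple roots of $\fr{g}$
 (Theorem~\ref{support}).
For the other generic modules we do not decide the occurrence of
 every individual $K$-type.

The main point of \eqref{intromain} is the existence of $K$-types.
The filtration by normal degree along a closed orbit in a flag variety
 is a standard source of upper bounds for restrictions \cite{Bi}, \cite{Os}.
For the orbits attached to generic modules, each simple root spans a line
 subbundle of the normal bundle, as it does for complex groups
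 (cf.\ \cite{Br}).
A vanishing theorem of Davis--Vilonen \cite{DV} turns these subbundles into
 a lower bound, which also applies to certain non-closed orbits.
We reduce the general case to these orbits by moving the continuous parameter
 to a reducibility point and passing to a composition factor,
 a device familiar from the unitarity algorithm of \cite{ALTV}.

The plan of the article is the following.
Section~\ref{sec:param} defines the terms in \eqref{intromain}.
Section~\ref{sec:coh} collects the results on standard modules that we quote
 and proves the inclusion $\subset$.
In Section~\ref{sec:large}, we construct a $K$-type with a prescribed weight
 $\lambda$.
The lower bound and Theorem~\ref{support} are proved in
 Section~\ref{sec:lower}, and Theorem~\ref{main} in Section~\ref{sec:height}.


\section{Parameters of $K$-types}
\label{sec:param}
This section fixes notation and defines $\lambda(\tau)$, $\Xi(\pi)$,
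 and $\ca{P}(\Xi)$.

Real Lie algebras carry the subscript $0$, and a bar over a subalgebra denotes
 conjugation with respect to $\fr{g}_0$.
Let $T$ be a maximal torus of $K$.
The centralizer $\fr{h}$ of $\fr{t}$ in $\fr{g}$ is a Cartan subalgebra.
Write $\Delta$ for its root system, $W$ for the Weyl group, and $W^\theta$
 for the centralizer of $\theta$ in $W$.
We regard $\tR:=\sqrt{-1}\,\fr{t}_0^*$ as a space of $\theta$-fixed forms on
 $\fr{h}$, and we use an inner product invariant under $W$ and $\theta$.
A root is \emph{imaginary} if it is fixed by $\theta$,
 and \emph{complex} otherwise.

Choose a $\theta$-stable positive system $\Delta^+$, with simple roots $\Pi$
 and half-sum $\rho$.
It determines a positive system of $(\fr{k},\fr{t})$, with half-sum $\rho_c$.
The word \emph{dominant} refers to $\Delta^+$, and \emph{$\fr{k}$-dominant}
 refers to the latter system.
For a $\fr{t}$-stable subspace $\fr{v}$ of the positive nilradical,
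 $\rho(\fr{v})$ is half the sum of its weights.
We write $x\geq x'$ if $x-x'\in\sum_{\alpha\in\Pi}\bb{R}_{\geq0}\alpha$.
Put
\[
R:=\sum_{\alpha\in\Pi}\bb{Z}\,\alpha|_{\fr{t}},\qquad
R^+:=\sum_{\alpha\in\Pi}\bb{Z}_{\geq0}\,\alpha|_{\fr{t}},
\qquad\text{where }\alpha|_{\fr{t}}=\tfrac12(\alpha+\theta\alpha).
\]
In the basis $\Pi$, an element of $R$ has coefficients in $\frac12\bb{Z}$,
 and its coefficients at imaginary roots are integers.
Its part supported on a $\theta$-stable subset of $\Pi$ again lies in $R$.

A character $\mu$ of $T$ has the form $\frac12(x+\theta x)$ for an algebraic
 character $x$ of the complex Cartan subgroup.
Hence, for $w\in W^\theta$ and $\alpha\in\Delta$,
\begin{align}
\label{integral}
w\mu-\mu\in R,\qquad
\langle\mu,\alpha^\vee\rangle\in\tfrac12\bb{Z},\qquad
\langle\mu,\alpha^\vee\rangle\in\bb{Z}\ \text{ if $\alpha$ is imaginary}.
\end{align}

For $x\in\tR$, let $x^+$ be its dominant $W^\theta$-conjugate and let $\pr(x)$
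 be the dominant element nearest to $x$.
Thus $\pr(x)$ is the unique dominant $\lambda$ such that $\lambda-x$ is a
 non-negative combination of simple roots orthogonal to $\lambda$.
For a $K$-type $\tau$ with a highest weight $\mu$, put
\[
\lambda(\tau):=\pr\bigl((\mu+2\rho_c)^+-\rho\bigr).
\]
This form of Vogan's definition is due to Carmona (see \cite{SV}).

\begin{fact}[{\cite[Proposition 5.3.3]{Vo81}}]
\label{cascade}
Let $x=(\mu+2\rho_c)^+-\rho$.
There are mutually orthogonal imaginary roots $\beta_1,\dots,\beta_r$ such that
 $\lambda(\tau)=x-\frac12\sum_j\langle x,\beta_j^\vee\rangle\beta_j$.
\end{fact}

\begin{de}
For an irreducible $(\fr{g},K)$-module $\pi$, put $\Xi(\pi):=\mu-\rho+R$,
 where $\mu$ is any weight of $T$ in $\pi$.
For such a coset $\Xi$, let $\ca{P}(\Xi)$ be the set of dominant
 $\lambda\in\tR$ such that
\begin{align}
\label{defP}
\lambda-\frac12\sum_{\alpha\in N}\alpha\in\Xi
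\end{align}
 for some set $N$ of imaginary simple roots orthogonal to $\lambda$.
\end{de}

The coset $\Xi(\pi)$ is well defined and $W^\theta$-stable by
 \eqref{integral}.
Any two $\theta$-stable positive systems are $W^\theta$-conjugate, and
 conjugation carries all the objects above for one system to those for the
 other.
We may therefore change $\Delta^+$ when convenient.

Let $K^\circ$ be the identity component of $K$.
An irreducible $(\fr{g},K)$-module is a finite sum of $K$-conjugate
 irreducible $(\fr{g},K^\circ)$-modules.
Since $N_K(T)$ acts on $\fr{t}$ through $W^\theta$, these summands have the
 same $\Lambda$ and the same $\Xi$.
They are generic if the original module is.
So it suffices to prove \eqref{intromain} for the identity component of $G$.
\emph{We assume that $G$ is connected, except in the statements of
 Theorem~\ref{main} and Corollary~\ref{vogan}.}
We write $\tau_\mu$ for the $K$-type with highest weight $\mu$.

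\begin{lem}
\label{inP}
We have $\Lambda(\pi)\subset\ca{P}(\Xi(\pi))$ for every irreducible $\pi$.
Moreover, the roots of a set $N$ as in \eqref{defP} are mutually orthogonal.
\end{lem}

\begin{proof}
In Fact~\ref{cascade}, we have $x\in\Xi(\pi)$, and the numbers
 $\langle x,\beta_j^\vee\rangle$ are integers by \eqref{integral}.
The $\beta_j$ are orthogonal to the dominant weight $\lambda(\tau)$.
Hence $2(\lambda(\tau)-x)$ is a $\theta$-fixed integral combination of simple
 roots orthogonal to $\lambda(\tau)$.
Then \eqref{defP} holds for the set of imaginary simple roots that have an odd
 coefficient in it.

For the second assertion, pair \eqref{defP} with $\alpha^\vee$ for
 $\alpha\in N$.
This shows that
 $\sum_{\alpha'\in N\setminus\{\alpha\}}\langle\alpha',\alpha^\vee\rangle$
 is even.
A connected component of $N$ with more than one vertex has at least two ends.
Each end $\alpha$ would satisfy $\langle\alpha',\alpha^\vee\rangle=-2$
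 with its neighbor $\alpha'$.
This is impossible, since the Cartan matrix of a connected Dynkin diagram
 has at most one entry $-2$.
\end{proof}


\section{Cohomological Induction and Standard Modules}
\label{sec:coh}
Let $\fr{q}=\fr{l}+\fr{u}$ be a $\theta$-stable parabolic subalgebra with
 $\fr{h}\subset\fr{l}$ and $\Delta(\fr{u})\subset\Delta^+$.
Its normalizer $L$ in $G$ is connected.
Write $\Pi_L\subset\Pi$ for the simple roots of $\fr{l}$.
Write $\rho_L$ and $\rho_{L,c}$ for the half-sums of the positive roots of
 $\fr{l}$ and of $\fr{l}\cap\fr{k}$.
For an $(\fr{l},L\cap K)$-module $E$, let $\ca{L}_{\fr{q}}(E)$ be the value of
 the derived Bernstein functor in degree $\dim(\fr{u}\cap\fr{k})$ on
 $U(\fr{g})\otimes_{U(\bar{\fr{q}})}(E\otimes\bb{C}_{2\rho(\fr{u})})$.

\begin{fact}[{\cite[Chapter V]{KV}}]
\label{bottom}
Suppose that $E$ has finite length and infinitesimal character $\chi$.
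Then $\ca{L}_{\fr{q}}(E)$ has finite length and infinitesimal character
 $\chi+\rho(\fr{u})$.
Let $\mu$ be a $\fr{k}$-dominant character of $T$.
\begin{enumerate}
\item[{\rm (i)}]
If $\tau_\mu$ occurs in $\ca{L}_{\fr{q}}(E)$, then
 $\mu-2\rho(\fr{u}\cap\fr{p})$ is a weight of
 $E\otimes S(\fr{u}\cap\fr{p})$.
\item[{\rm (ii)}]
If the $(L\cap K)$-type $F$ with highest weight
 $\mu-2\rho(\fr{u}\cap\fr{p})$ occurs in $E$, then the bottom-layer map gives
 an isomorphism
 $\operatorname{Hom}_{L\cap K}(F,E)\simeq
 \operatorname{Hom}_K(\tau_\mu,\ca{L}_{\fr{q}}(E))$, natural in $E$.
\end{enumerate}
\end{fact}

We identify $\fr{g}$ with $\fr{g}^*$ by an invariant form
 and write $\Ass$ for associated varieties.

\begin{lem}
\label{ass}
If $E$ is irreducible, then
 $\Ass(\ca{L}_{\fr{q}}(E))\subset
 \Ad(K_{\bb{C}})(\Ass(E)+\bar{\fr{u}}\cap\fr{p})$.
\end{lem}

\begin{proof}
In the good range this is the standard formula for the associated variety of a
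 cohomologically induced module (see \cite[\S5]{Tr}).
We reduce to that range as in the proof of \cite[Proposition 7.2]{Os}.
Let $F$ be the irreducible finite-dimensional module with lowest weight
 $-2n\rho(\fr{u})$.
Its lowest weight space is $\bar{\fr{q}}$-stable.
The derived Bernstein functors of the induced modules vanish above degree
 $\dim(\fr{u}\cap\fr{k})$, so the Mackey isomorphism gives an injection
 $\ca{L}_{\fr{q}}(E)\to
 F\otimes\ca{L}_{\fr{q}}(E\otimes\bb{C}_{2n\rho(\fr{u})})$.
For large $n$, the module $E\otimes\bb{C}_{2n\rho(\fr{u})}$ is in the good
 range.
Tensoring with $F$ does not change the associated variety.
\end{proof}

\begin{de}
A pair $(\fr{q},\lambda)$ is a \emph{split datum} if $[\fr{l}_0,\fr{l}_0]$ is
 split, $\lambda\in\tR$ is dominant and orthogonal to $\Pi_L$, and
 $\lambda-\rho(\fr{u})$ is a character of $T$.
\end{de}

For a split datum, each connected component of $\Pi_L$ is $\theta$-stable, and
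 $\lambda-\rho(\fr{u})$ is the differential of a unitary character of $L$.
Let $V(\nu)$ be the tensor product of this character with the normalized
 spherical principal series of $L$ with parameter $\nu$.
We always take $\nu$ real and dominant for the inducing parabolic subgroup.
Then $V(\nu)$ has a unique irreducible quotient, and this quotient contains
 the one-dimensional $(L\cap K)$-type of weight $\lambda-\rho(\fr{u})$.
The module $V(0)$ is irreducible.
Put
\begin{align}
\label{defmu}
\begin{split}
I(\fr{q},\lambda,\nu)&:=\ca{L}_{\fr{q}}(V(\nu)),\\
\mu(\fr{q},\lambda)&:=\lambda-\rho(\fr{u})+2\rho(\fr{u}\cap\fr{p})
 =\lambda-(\rho_L-2\rho_{L,c})+\rho-2\rho_c.
\end{split}
\end{align}
The infinitesimal character of $I(\fr{q},\lambda,\nu)$ is $\lambda+\nu$.
These modules are the cohomological realizations of standard modules, and the
 use of the spherical series expresses the condition that the parameter at
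 $\nu=0$ is final.
An irreducible tempered module with real infinitesimal character
 is called \emph{tempiric}.

\begin{fact}[{\cite[\S\S11--13]{Vo07}, \cite[Theorem 11.225]{KV}}]
\label{standard}
Every tempiric module is isomorphic to $I(\fr{q},\lambda,0)$ for some choice
 of $\Delta^+$ and some split datum $(\fr{q},\lambda)$.
The restriction $I(\fr{q},\lambda,\nu)|_K$ does not depend on $\nu$.
\end{fact}

\begin{fact}[{\cite[Theorems 1.2 and 6.2]{Vo78}}]
\label{generic}
The Gelfand--Kirillov dimension of a $(\fr{g},K)$-module of finite length
 depends only on its restriction to $K$.
Every irreducible generic module is a full induced module
 $\Ind_{MAN}^G(\sigma\otimes e^\nu)$, where $\sigma$ is a discrete series or a
 limit of discrete series of $M$.
\end{fact}

A module of finite length has a generic composition factor if and only if its
 Gelfand--Kirillov dimension is $|\Delta^+|$.
This property therefore depends only on the restriction to $K$.

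\begin{lem}
\label{contract}
Let $\pi$ be irreducible and generic.
There is a dominant $\lambda_\pi\in\tR$ such that $\pi|_K$ is a finite sum of
 restrictions of tempiric modules with infinitesimal character $\lambda_\pi$,
 at least one of which is generic.
If the infinitesimal character of $\pi$ is represented by a dominant
 $\lambda_1\in\tR$, then $\lambda_\pi\leq\lambda_1$.
\end{lem}

\begin{proof}
Write $\pi=\Ind_{MAN}^G(\sigma\otimes e^\nu)$ as in Fact~\ref{generic}.
It has the same restriction to $K$ as $\Ind_{MAN}^G(\sigma\otimes1)$.
The latter is a finite sum of tempiric modules, whose infinitesimal character
 is the Harish-Chandra parameter $\lambda_\sigma$ of $\sigma$.
Facts~\ref{standard} and \ref{generic} give the first assertion.

On a $\theta$-stable Cartan subalgebra attached to $\sigma$, the weight
 $\lambda_\sigma$ is the average of $\lambda_\sigma+\nu$ and
 $\theta(\lambda_\sigma+\nu)$.
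An inner automorphism of $\fr{g}$ taking this subalgebra to $\fr{h}$ takes
 $\theta$ to an element of $W\theta$.
Since $\theta\lambda_1=\lambda_1$, it follows that $\lambda_\pi$ is the
 average of two $W$-conjugates of $\lambda_1$.
Hence $\lambda_\pi\leq\lambda_1$.
\end{proof}

The next proposition is the analogue for the dominance order of Vogan's
 estimate of the norms of $K$-types in a standard module \cite{Vo81}.
With Lemmas~\ref{inP} and \ref{contract}, it gives the inclusion $\subset$
 in \eqref{intromain}.

\begin{prop}
\label{upper}
If $\tau$ occurs in $I(\fr{q},\lambda_0,0)$, then
 $\lambda(\tau)\geq\lambda_0$.
\end{prop}

\begin{proof}
Let $\tau=\tau_\mu$.
By Fact~\ref{bottom}~(i) and \eqref{defmu}, the weight
 $\mu+2\rho_c-\rho-\lambda_0$ is a combination of simple roots whose
 coefficients outside $\Pi_L$ are non-negative.
Since $\lambda(\tau)\geq(\mu+2\rho_c)^+-\rho\geq\mu+2\rho_c-\rho$,
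 the same holds for $d:=\lambda(\tau)-\lambda_0$.
Let $d_L$ be the part of $d$ supported on $\Pi_L$.
For $\alpha\in\Pi_L$, we have
 $\langle d_L,\alpha\rangle\geq\langle d,\alpha\rangle
 =\langle\lambda(\tau),\alpha\rangle\geq0$.
So $d_L$ is dominant for $\Pi_L$, and its coefficients are non-negative
 as well.
\end{proof}


\section{Large Borel Subalgebras}
\label{sec:large}
Let $\fr{b}=\fr{h}+\fr{n}$ be the Borel subalgebra defined by $\Delta^+$.
Recall that $\fr{b}$ is \emph{large} if every imaginary simple root is
 non-compact.
Equivalently, $\fr{n}\cap\fr{p}$ contains a regular nilpotent element.

\begin{lem}
\label{islarge}
If $I(\fr{q},\lambda,0)$ is generic, then $\fr{q}$ contains a large
 $\theta$-stable Borel subalgebra that contains $\fr{h}$.
\end{lem}

\begin{proof}
By Lemma~\ref{ass} and complex conjugation, $\fr{q}\cap\fr{p}$ contains a
 regular nilpotent element $e$.
The unique Borel subalgebra containing $e$ lies in $\fr{q}$.
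It is $\theta$-stable because $\theta e=-e$.
After conjugation by $L\cap K$, it contains $\fr{t}$ and hence $\fr{h}$.
\end{proof}

We need two positivity properties of split groups.
The second one is also noted, for the chambers used there,
 in \cite[Remark 3.0.1]{Zh}.

\begin{lem}
\label{split}
Suppose that $\fr{g}_0$ is split and simple and that $\fr{b}$ is large.
Then every simple root has a positive coefficient in $\rho-2\rho_c$,
 and $2\rho_c$ is dominant.
\end{lem}

\begin{proof}
Take a regular nilpotent $e\in\fr{n}\cap\fr{p}$.
Its $K_{\bb{C}}$-orbit has dimension $|\Delta^+|=\dim\fr{k}$, so $\ad e$ is
 injective on $\fr{k}$.
Let $\omega$ be a fundamental coweight and put $x=\omega+\theta\omega\in\fr{t}$.
Write $\fr{k}_{\geq j}$ and $\fr{p}_{\geq j}$ for the sums of the eigenspaces of
 $\ad x$ with eigenvalues at least $j$.
Then $\ad e$ maps $\fr{k}_{\geq j}$ into $\fr{p}_{\geq j}$, and it maps
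 $\bb{C}x\oplus\fr{k}_{\geq1}$ into $\fr{p}_{\geq1}$.
Therefore
\[
2\langle\rho-2\rho_c,x\rangle
 =\sum_{j\geq1}(\dim\fr{p}_{\geq j}-\dim\fr{k}_{\geq j})>0,
\]
 which is the first assertion.

Put $c_\alpha=\langle2\rho_c,\alpha^\vee\rangle$ for $\alpha\in\Pi$.
We use the equality $\langle2\rho_c,\beta^\vee\rangle=2$ for the simple roots
 $\beta$ of $\fr{k}$.
If $\alpha$ is an imaginary simple root and $\alpha'$ is adjacent to it, then
 $(\alpha+\alpha')|_{\fr{t}}$ is a root of $\fr{k}$.
It is simple for $\fr{k}$ because $\alpha$ is non-compact.
In particular,
\begin{align}
\label{adjacent}
c_\alpha+c_{\alpha'}=2
\end{align}
 for adjacent imaginary simple roots of equal length.

Suppose first that $\theta$ acts non-trivially on $\Pi$.
A complex simple root $\alpha'$ restricts to a simple root of $\fr{k}$,
 so $c_{\alpha'}>0$.
This settles type $A_{2n}$, which has no imaginary simple root.
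In the other types, a complex root $\beta$ is orthogonal to $\theta\beta$,
 so the coroot of $\beta|_{\fr{t}}$ is $\beta^\vee+\theta\beta^\vee$.
This gives $c_{\alpha'}=1$, and then $c_\alpha=0$ for an imaginary $\alpha$
 adjacent to $\alpha'$.
By \eqref{adjacent}, $c_\alpha\in\{0,2\}$ for all imaginary $\alpha$.

Suppose next that $\theta$ acts trivially on $\Pi$.
Then a root is compact exactly when it is a sum of an even number of simple
 roots or the negative of such a sum.
In types $D$ and $E$, the sum of the trivalent root $\alpha$ and its three
 neighbors is simple for $\fr{k}$.
Hence $c_\alpha+3(2-c_\alpha)=2$, that is, $c_\alpha=2$.
In types $B_n$ ($n\geq3$) and $F_4$, take a subdiagram
 $\alpha_1,\alpha_2,\alpha_3$ of type $B_3$ with $\alpha_3$ short.
The roots $\alpha_1+\alpha_2+2\alpha_3$ and $\alpha_2+\alpha_3$ are simple for
 $\fr{k}$.
Their coroots are $\alpha_1^\vee+\alpha_2^\vee+\alpha_3^\vee$ and
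 $2\alpha_2^\vee+\alpha_3^\vee$, so $c_{\alpha_3}=0$ and $c_{\alpha_2}=1$.
In these types, \eqref{adjacent} now gives $0\leq c_\alpha\leq2$
 for all $\alpha$.
Finally, summing the compact positive roots shows that $2\rho_c$ is twice the
 dominant short root in type $G_2$, and that it is
 $(n-1,n-1,n-3,n-3,\dots)$ in type $C_n$ ($n\geq1$).
\end{proof}

\begin{prop}
\label{ktype}
Suppose that $\fr{b}$ is large, and let $(\fr{q},\lambda)$ be a split datum
 with $\fr{b}\subset\fr{q}$.
Then $\mu=\mu(\fr{q},\lambda)$ is $\fr{k}$-dominant and
 $\lambda(\tau_\mu)=\lambda$.
\end{prop}

\begin{proof}
Put $\kappa=\rho_L-2\rho_{L,c}$ and $y=\mu+2\rho_c=\lambda-\kappa+\rho$.
We apply Lemma~\ref{split} to the simple factors of $\fr{l}$.
For $\alpha\in\Pi_L$, we get
 $\langle y,\alpha^\vee\rangle=\langle2\rho_{L,c},\alpha^\vee\rangle\geq0$.
For $\alpha\in\Pi\setminus\Pi_L$, we get
\begin{align}
\label{outside}
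\langle y,\alpha^\vee\rangle\geq1-\langle\kappa,\alpha^\vee\rangle\geq1,
\end{align}
 and the last inequality is strict if $\alpha$ is adjacent to $\Pi_L$.
Thus $y$ is dominant.
Since $\lambda-(y-\rho)=\kappa$ is a non-negative combination of $\Pi_L$,
 we have $\pr(y-\rho)=\lambda$.

It remains to show that the integer $\langle y,\beta^\vee\rangle$ exceeds $1$
 for each simple root $\beta$ of $\fr{k}$.
It equals $2$ if $\beta$ is a root of $\fr{l}\cap\fr{k}$.
Otherwise $\beta=\gamma|_{\fr{t}}$ for some $\gamma\in\Delta(\fr{u})$
 that is complex or compact imaginary.
If $\gamma$ is complex, then $\beta$ is shorter than $\gamma$, and so
 $\langle y,\beta^\vee\rangle>\langle y,\gamma^\vee\rangle\geq1$.
If $\gamma$ is compact imaginary, then it is not in $\Pi$.
Its support contains some $\alpha\notin\Pi_L$ together with a neighbor
 $\alpha'$.
Whether or not $\alpha'\in\Pi_L$, \eqref{outside} gives
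 $\langle y,\gamma^\vee\rangle\geq
 \langle y,\alpha^\vee\rangle+\langle y,\alpha'^\vee\rangle>1$.
\end{proof}


\section{Lower Bound on $K$-types}
\label{sec:lower}
Let $X$ be the flag variety of $\fr{g}$ with base point $o=\bar{\fr{b}}$, and
 let $Y=K_{\bb{C}}\cdot o$.
This orbit is closed and is the flag variety of $\fr{k}$.
For a character $\mu$ of $T$, write $\ca{O}_Y(\mu)$ for the equivariant line
 bundle whose fiber at $o$ has weight $\mu$.
If $\mu$ is $\fr{k}$-dominant, then $\Gamma(Y,\ca{O}_Y(\mu))\simeq\tau_\mu$
 by the Borel--Weil theorem.
Let $\ca{N}$ be the normal bundle of $Y$ in $X$.

\begin{lem}
\label{line}
If $\fr{b}$ is large and $\gamma\in R^+$, then $\ca{O}_Y(\gamma)$ is an
 equivariant subbundle of $S^p(\ca{N})$ for some $p$.
\end{lem}

\begin{proof}
The fiber of $\ca{N}$ at $o$ is $\fr{p}/(\bar{\fr{b}}\cap\fr{p})$.
For $\alpha\in\Pi$, take a root vector $X_\alpha$ and let $v_\alpha$ be the
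 class of $X_\alpha-\theta X_\alpha$.
It has weight $\alpha|_{\fr{t}}$, and it is non-zero because $\fr{b}$ is large.
Since $\alpha$ and $\theta\alpha$ are simple, $\ad\bar{\fr{n}}$ maps
 $X_\alpha$ and $\theta X_\alpha$ into $\bar{\fr{b}}$.
Hence $\bar{\fr{n}}\cap\fr{k}$ annihilates $v_\alpha$.
A monomial of weight $\gamma$ in the $v_\alpha$ therefore spans a line that is
 stable under the isotropy group of $o$.
\end{proof}

Let $\ca{D}_\lambda$ be the sheaf of twisted differential operators on $X$ with
 infinitesimal character $\lambda$.
We normalize it so that, when $\lambda-\rho$ is integral, it acts on the line
 bundle with fiber $\bb{C}_{\lambda-\rho}$ at $o$.
The following theorem of Davis--Vilonen allows singular $\lambda$.

\begin{fact}[\cite{DV}]
\label{vanish}
Let $\lambda$ be real, with $\langle\lambda,\alpha^\vee\rangle\geq0$ for all
 $\alpha\in\Delta^+$.
Let $\ca{M}$ be a $\ca{D}_\lambda$-module underlying a twisted mixed Hodge
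 module, with Hodge filtration $F_\bullet$.
Then $H^i(X,F_p\ca{M})=0$ for all $i>0$ and all $p$.
\end{fact}

The standard sheaves with real $\lambda$, that is, the direct images of
 equivariant twisted connections of rank one on $K_{\bb{C}}$-orbits, satisfy
 the hypothesis on $\ca{M}$.
Their Hodge filtrations are $K_{\bb{C}}$-stable (see \cite{DV}).

\begin{prop}
\label{cone}
Suppose that $\fr{b}$ is large, and let $(\fr{q},\lambda)$ be a split datum
 with $\fr{b}\subset\fr{q}$.
Assume that $\Pi_L=\{\alpha_1,\dots,\alpha_m\}$ consists of mutually
 orthogonal roots, where $m\geq0$.
Then $\tau_\mu$ occurs in $I(\fr{q},\lambda,0)$ for every $\fr{k}$-dominant
\[
\mu\in\mu(\fr{q},\lambda)+\alpha_1+\cdots+\alpha_m+R^+.
\]
\end{prop}

\begin{proof}
Here $[\fr{l}_0,\fr{l}_0]\simeq\fr{sl}(2,\bb{R})^m$ and $L\cap K=T$.
Let $Z\subset X$ be the set of Borel subalgebras contained in a
 $K_{\bb{C}}$-conjugate of $\bar{\fr{q}}$.
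It is a smooth closed subvariety that contains $Y$.
It is a bundle over $K_{\bb{C}}\cdot\bar{\fr{q}}\simeq Y$, and the fiber
 through $o$ is the flag variety $(\bb{P}^1)^m$ of $\fr{l}$.
Choose coordinates $z_1,\dots,z_m$ on this fiber, centered at $o$, such that
 $\partial/\partial z_i$ has weight $\alpha_i$.
The conditions $z_i\neq0,\infty$ define the open $K_{\bb{C}}$-orbit $Z^\circ$
 in $Z$, and its complement is a divisor with normal crossings.

The module $V(0)$ is realized on the fiber as
\[
\bb{C}[z_1^{\pm1},\dots,z_m^{\pm1}]\,s_0,\qquad
s_0:=\prod_{i=1}^m(dz_i/z_i)^{1/2}\otimes1_{\lambda-\rho(\fr{u})}.
\]
This defines an equivariant twisted connection of rank one on $Z^\circ$.
Let $\ca{M}$ be its direct image to $X$, a standard $\ca{D}_\lambda$-module.
The duality theorem of \cite{HMSW} gives
 $\Gamma(X,\ca{M})\simeq I(\fr{q},\lambda,0)$ as $K$-modules.
Our normalization is that of \cite[Theorem 4.1]{Os}.
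By Fact~\ref{vanish},
\begin{align}
\label{graded}
I(\fr{q},\lambda,0)|_K\simeq\Gamma(X,\gr^F\ca{M}).
\end{align}

We compute $\gr^F\ca{M}$ near $Y$.
Trivialize the twist locally and take coordinates $(x,z,w)$ in which
 $Z=\{w=0\}$, $Y=\{z=w=0\}$, and
 $Z\setminus Z^\circ=\{z_1\cdots z_m=0,\ w=0\}$.
We use Saito's formulas for the direct images under a closed immersion and
 under the inclusion of the complement of a normal crossing divisor \cite{Sa}.
Up to a shift of the index, they say that $F_p\ca{M}$ is obtained by applying
 the differential operators of order at most $p$ to
\[
s:=(z_1\cdots z_m)^{-1/2}\,\delta(w).
\]
In particular, $F_0\ca{M}$ is a line bundle on $Z$.
Its fiber at $o$ is the tensor product of $\bb{C}s_0$ and the determinant of
 the normal space of $Z$.
So this fiber has weight
 $\lambda-\rho(\fr{u})+2\rho(\fr{u}\cap\fr{p})=\mu(\fr{q},\lambda)$.
Let $\zeta_i$ and $\eta_j$ be the symbols of $\partial/\partial z_i$ and
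 $\partial/\partial w_j$.
Then, locally,
\[
\gr^F\ca{M}\simeq
 \bigl(\ca{O}_Z[\zeta,\eta]/(z_1\zeta_1,\dots,z_m\zeta_m)\bigr)s.
\]
The sections annihilated by the ideal of $Y$ form an equivariant subsheaf.
It is locally free of rank one over $\ca{O}_Y[\zeta,\eta]=S(\ca{N})$,
 with generator $\zeta_1\cdots\zeta_ms$.
We thus have an equivariant injection
\begin{align}
\label{subsheaf}
\ca{O}_Y\bigl(\mu(\fr{q},\lambda)+\alpha_1+\cdots+\alpha_m\bigr)
 \otimes S(\ca{N})\to\gr^F\ca{M}.
\end{align}
By Lemma~\ref{line}, the left side contains $\ca{O}_Y(\mu)$.
Taking global sections and using \eqref{graded}, we find $\tau_\mu$ in
 $I(\fr{q},\lambda,0)$.
\end{proof}

For $m=0$, the lower bound agrees with the upper bound.
The modules in the next theorem include all generic discrete series and
 generic limits of discrete series of semisimple groups,
 by Lemma~\ref{islarge}.

\begin{thm}
\label{support}
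Let $\fr{b}$ be large, and let $\lambda\in\tR$ be dominant with $\lambda-\rho$
 a character of $T$.
\begin{enumerate}
\item[{\rm (i)}]
A $K$-type $\tau_\mu$ occurs in $I(\fr{b},\lambda,0)$ if and only if
 $\mu\in\lambda+\rho-2\rho_c+R^+$.
\item[{\rm (ii)}]
If $\lambda'\in\lambda+R^+$ is dominant, then $I(\fr{b},\lambda',0)|_K$ embeds
 in $I(\fr{b},\lambda,0)|_K$.
\end{enumerate}
\end{thm}

\begin{proof}
Part (i) follows from Fact~\ref{bottom}~(i) and Proposition~\ref{cone}.
For $m=0$, the Hodge filtration is the filtration by normal degree,
 and \eqref{subsheaf} is an isomorphism.
Multiplication by the subbundle $\ca{O}_Y(\lambda'-\lambda)$ of $S(\ca{N})$
 embeds the graded sheaf for $\lambda'$ in the graded sheaf for $\lambda$.
Now (ii) follows from \eqref{graded}.
\end{proof}


\section{Heights in Generic Representations}
\label{sec:height}
The following lemma will remove the simple factors of $\fr{l}$
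 to which Proposition~\ref{cone} does not apply.

\begin{lem}
\label{deform}
Let $\pi=I(\fr{q},\lambda_0,0)$ be tempiric and generic, where $\fr{q}$
 contains the large Borel subalgebra $\fr{b}$.
Let $\tau_0$ be the $K$-type with highest weight $\mu(\fr{q},\lambda_0)$,
 and let $\beta$ be a root of $\fr{l}$.
Then there is an irreducible generic module $\pi_1$ with infinitesimal character
 $\lambda_0+\frac12\beta$ such that $\pi_1|_K\oplus\tau_0$ embeds in $\pi|_K$.
\end{lem}

\begin{proof}
Since $[\fr{l}_0,\fr{l}_0]$ is split, $\frac12\beta$ is conjugate under the
 inner automorphisms of $\fr{l}$ to a real dominant parameter $\nu$.
Let $E$ be the irreducible quotient of $V(\nu)$.
The parameter $\nu$ is conjugate under the real Weyl group to $\frac12\beta'$
 for a simple restricted root $\beta'$ of $L$.
Consider the parabolic subgroup of $L$ whose Levi factor has the roots
 $\pm\beta'$.
Up to a character, $E$ is the spherical subquotient of the module obtained by
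 normalized induction from its trivial representation.
This parabolic subgroup is not minimal, so $\Ass(E)$ contains no regular
 nilpotent element of $\fr{l}$.
A regular nilpotent element of $\fr{g}$ that lies in $\bar{\fr{q}}$
 has a regular image in $\fr{l}$.
Hence $\ca{L}_{\fr{q}}(E)$ has no generic composition factor,
 by Lemma~\ref{ass}.

By Proposition~\ref{ktype} and Fact~\ref{bottom}~(ii), $\tau_0$ has
 multiplicity one in $I(\fr{q},\lambda_0,\nu)$, and the map
 $I(\fr{q},\lambda_0,\nu)\to\ca{L}_{\fr{q}}(E)$ is non-zero on it.
So the composition factor of $I(\fr{q},\lambda_0,\nu)$ that contains $\tau_0$
 is not generic.
On the other hand, $I(\fr{q},\lambda_0,\nu)|_K\simeq\pi|_K$
 by Fact~\ref{standard}.
By Fact~\ref{generic}, $I(\fr{q},\lambda_0,\nu)$ has a generic composition
 factor, and we take it as $\pi_1$.
\end{proof}

\begin{thm}
\label{main}
Let $G$ be an open subgroup of the group of real points of a connected
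 reductive group, and let $\pi$ be an irreducible generic
 $(\fr{g},K)$-module.
Then
\[
\Lambda(\pi)=\{\lambda\in\ca{P}(\Xi(\pi)):\lambda\geq\lambda_\pi\}.
\]
Here $\lambda_\pi$ is the weight given by Lemma~\ref{contract} for an
 irreducible $(\fr{g},K^\circ)$-submodule of $\pi$,
 and it is the least element of $\Lambda(\pi)$.
\end{thm}

\begin{proof}
We may assume that $G$ is connected.
The inclusion $\subset$ was proved in Section~\ref{sec:coh}.
For the opposite inclusion, Lemma~\ref{contract} allows us to assume that
 $\pi$ is tempiric.
By Fact~\ref{standard} and Lemma~\ref{islarge}, we can write
 $\pi=I(\fr{q},\lambda_0,0)$ and choose $\Delta^+$ so that $\fr{b}$ is large
 and contained in $\fr{q}$.
Then $\lambda_\pi=\lambda_0$.
Put $\mu_0=\mu(\fr{q},\lambda_0)$ and $\tau_0=\tau_{\mu_0}$.
By Proposition~\ref{ktype} and Fact~\ref{bottom}~(ii), $\tau_0$ occurs in $\pi$
 and $\lambda(\tau_0)=\lambda_0$.
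Thus $\lambda_\pi\in\Lambda(\pi)$.
Formula \eqref{defmu} gives
\begin{align}
\label{coset}
\Xi(\pi)=\lambda_0+\rho_L+R.
\end{align}

Fix $\lambda\in\ca{P}(\Xi(\pi))$ with $\lambda\geq\lambda_0$.
If $\lambda(\tau_\mu)\leq\lambda$, then $(\mu+2\rho_c)^+\leq\lambda+\rho$,
 so only finitely many $K$-types have this property.
Let $n(\pi)$ be their total multiplicity in $\pi$.
We prove that $\lambda\in\Lambda(\pi)$ by induction on $n(\pi)$.

Write
\[
d:=\lambda-\lambda_0=\sum_{\alpha\in\Pi}d_\alpha\alpha,\qquad
J:=\{\alpha\in\Pi:d_\alpha>0\}.
\]
The set $J$ is $\theta$-stable, and $2d_\alpha\in\bb{Z}_{\geq0}$ by
 \eqref{defP} and \eqref{coset}.
Let $\Pi_0\supset\Pi_L$ be the set of simple roots orthogonal to $\lambda_0$.
For $\alpha\in\Pi_0$, we have
 $\langle d,\alpha\rangle=\langle\lambda,\alpha\rangle\geq0$.
If moreover $d_\alpha=0$, then $d_{\alpha'}=0$ for every neighbor $\alpha'$ of
 $\alpha$.
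Consequently, each connected component of $\Pi_0$ or of $\Pi_L$ is either
 contained in $J$ or orthogonal to $J$.

\smallskip
\emph{Case 1: $J$ contains a component $D$ of $\Pi_L$ with at least two
 elements.}

We first claim that $D$ contains a root that is short in its irreducible
 component of $\Delta$.
Here all roots of a simply laced system count as short.
If the claim fails, that component is $\theta$-stable and not simply laced,
 so $\theta$ fixes its simple roots.
Moreover, $D$ has type $A_k$ with $k\geq2$.
Then the factor $\fr{sl}(k+1,\bb{R})$ of $\fr{l}_0$ would have a compact Cartan
 subalgebra, which is false.

Let $\beta\in D$ be short.
Let $C\supset D$ be the component of $\Pi_0$, so that $C\subset J$,
 and let $\gamma$ be the dominant short root of the root system with basis $C$.
Since $C$ is $\theta$-stable, $\lambda_1:=\lambda_0+\frac12\gamma$
 lies in $\tR$.
It is conjugate to $\lambda_0+\frac12\beta$ under the Weyl group of $C$.

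The weight $\lambda_1$ is dominant.
This is clear for the simple roots in $\Pi_0$.
For $\alpha\in\Pi\setminus\Pi_0$, we have
 $\langle\lambda_0,\alpha^\vee\rangle\geq\frac12$ by \eqref{integral} and
 \eqref{coset}, and $\langle\gamma,\alpha^\vee\rangle\geq-1$
 because $\gamma$ is short.

We also have $\lambda_1\leq\lambda$.
Indeed, put $d_C=\sum_{\alpha\in C}d_\alpha\alpha$.
Then $\langle d_C,\alpha\rangle\geq\langle d,\alpha\rangle\geq0$
 for $\alpha\in C$.
So $2d_C$ is a non-zero dominant element of the root lattice of $C$.
The least such element is $\gamma$ (see \cite{St}),
 and hence $d\geq d_C\geq\frac12\gamma$.

Take $\pi_1$ as in Lemma~\ref{deform} and apply Lemma~\ref{contract} to it.
We obtain a generic tempiric module $\pi_2$ such that
 $\lambda_{\pi_2}\leq\lambda_1\leq\lambda$ and $\pi_2|_K\oplus\tau_0$
 embeds in $\pi|_K$.
Then $\Xi(\pi_2)=\Xi(\pi)$ and $n(\pi_2)<n(\pi)$.
By induction, $\lambda\in\Lambda(\pi_2)\subset\Lambda(\pi)$.

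\smallskip
\emph{Case 2: every component of $\Pi_L$ contained in $J$ has one element.}

We construct the required $K$-type directly.
Take $N$ as in \eqref{defP} and put
\[
N_0:=\Pi_L\cap J,\qquad N_1:=N\cap J,\qquad \Pi'':=\Pi_L\setminus J.
\]
Each of $N_0$ and $N_1$ consists of mutually orthogonal imaginary roots,
 by the assumption and by Lemma~\ref{inP}.
The set $\Pi''$ is orthogonal to $J$, and hence to $d$ and to $\lambda$.
By \eqref{defP} and \eqref{coset}, the weight
 $d-\frac12\sum_{\alpha\in N}\alpha-\rho_L$ lies in $R$.
So does its part supported on $J$, which is
\[
\gamma:=d-\frac12\sum_{\alpha\in N_1}\alpha-\frac12\sum_{\alpha\in N_0}\alpha.
\]
At a complex $\alpha\in J$, the coefficient of $\gamma$ is $d_\alpha>0$.
At an imaginary $\alpha\in J$, it is an integer that is at least
 $d_\alpha-1>-1$.
Therefore $\gamma\in R^+$.
Define the character
\[
\mu:=\mu_0+\sum_{\alpha\in N_0}\alpha+\gamma
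\]
 of $T$.
Let $\fr{q}'\supset\fr{b}$ be the parabolic subalgebra whose Levi factor has
 the simple roots $\Pi''\cup N_1$.
The derived algebra of this Levi factor is split, because the roots in $N_1$
 are non-compact.
The last expression in \eqref{defmu}, formed with $\fr{q}'$ and $\lambda$,
 equals $\mu$.
Hence $(\fr{q}',\lambda)$ is a split datum and $\mu=\mu(\fr{q}',\lambda)$.
By Proposition~\ref{ktype}, $\mu$ is $\fr{k}$-dominant and
 $\lambda(\tau_\mu)=\lambda$.

It remains to show that $\tau_\mu$ occurs in $\pi$.
Let $\fr{q}_1=\fr{l}_1+\fr{u}_1\supset\fr{q}$ be the parabolic subalgebra
 whose Levi factor has the simple roots $\Pi''\cup J$.
Since $\lambda_0$ is dominant, we are in the weakly good range, and induction
 in stages \cite[Corollary 11.86]{KV} gives
\[
\pi\simeq\ca{L}_{\fr{q}_1}(E_1),\qquad
E_1:=\ca{L}_{\fr{q}\cap\fr{l}_1}(V(0)),
\]
 where the second functor is that of the group $L_1$.
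Write $\fr{l}_1=\fr{l}''\oplus\fr{g}'$, where $\fr{l}''$ is the semisimple ideal
 with simple roots $\Pi''$ and $\fr{g}'$ is its centralizer in $\fr{l}_1$.
The simple roots of $\fr{g}'$ form the set $J$, and $\fr{b}\cap\fr{g}'$ is
 large.
Then $E_1$ is the outer tensor product of a spherical principal series for
 $\fr{l}''$ and a module for $\fr{g}'$.
The latter is attached to a split datum whose Levi factor has the simple roots
 $N_0$.
The weight \eqref{defmu} of this datum is the restriction of
 $\mu_0-2\rho(\fr{u}_1\cap\fr{p})$.

The weight $\mu-2\rho(\fr{u}_1\cap\fr{p})$ is dominant for
 $\fr{l}_1\cap\fr{k}$.
It vanishes on $\fr{t}\cap\fr{l}''$, because $\mu-\mu_0$ is supported on $J$ and
 $\mu_0-2\rho(\fr{u}_1\cap\fr{p})$ differs from $\lambda_0-\rho(\fr{u})$ by a
 combination of roots in $J$.
We take the spherical vector in the first factor of $E_1$ and apply
 Proposition~\ref{cone} to the second.
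This shows that $E_1$ contains the $(L_1\cap K)$-type with highest weight
 $\mu-2\rho(\fr{u}_1\cap\fr{p})$.
By Fact~\ref{bottom}~(ii), $\tau_\mu$ occurs in $\pi$.
\end{proof}

\begin{cor}
\label{vogan}
Let $G$ be as in Theorem~\ref{main} and quasi-split, and let $MAN$ be a minimal
 parabolic subgroup.
Let $\delta_1$ and $\delta_2$ be characters of $M$ that agree on $Z(G)\cap K$.
Suppose that their differentials are conjugate under the complex Weyl group;
 for example, both may be zero.
Then any two principal series induced from $\delta_1$ and $\delta_2$ have the
 same set $\Lambda$, and hence the same set of heights.
\end{cor}

\begin{proof}
We may pass to the identity component of $G$, since $M$ meets every component.
The $K$-types of a principal series do not depend on the continuous parameter.
For a general value of that parameter, the series $\pi_i$ induced from
 $\delta_i$ is irreducible and generic.
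The weight $\lambda_{\pi_i}$ is conjugate to the differential of $\delta_i$,
 so $\lambda_{\pi_1}=\lambda_{\pi_2}$.
The lattice $R$ is the group of characters of $T$ that are trivial on
 $Z(G)\cap T$, so $\Xi(\pi_1)=\Xi(\pi_2)$.
Now Theorem~\ref{main} applies.
\end{proof}

\begin{rem}
As an example, let $G$ be split of type $G_2$.
Let $\omega_1$ and $\omega_2$ be the dominant short and long roots.
There is only one coset $\Xi$.
The set $\ca{P}(\Xi)$ consists of the weights $a\omega_1+b\omega_2$,
 $\frac{a}{2}\omega_1$, and $\frac{b}{2}\omega_2$ with
 $a,b\in\bb{Z}_{\geq0}$.
Thus the heights in any principal series are the integers $6a+10b$, $3a$,
 and $5b$.
\end{rem}

\begin{rem}
Theorem~\ref{main} fails for non-generic modules, even for discrete series.
The holomorphic discrete series of $Sp(4,\bb{R})$ with Harish-Chandra parameter
 $(2,1)$ has the $K$-types $(3+2a,3+2b)$ with $a\geq b\geq0$.
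Their weights $\lambda$ are $(2+2a,1+2b)$, so $(3,2)$ does not occur,
 although it belongs to the right side of \eqref{intromain}.
\end{rem}

\end{document}
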